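\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{hyp}[theorem]{Assumption}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\OP}{O_{\mathbb P}}
\newcommand{\oP}{o_{\mathbb P}}

\title{Optimal branching approximation and fluctuations of hitting times for stochastic invasion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

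\begin{document}
\maketitle

\begin{abstract}
One mutant invades a resident population of size of order $K$. Bansaye, Erny and M\'el\'eard proved that the number of mutants is equivalent to a coupled branching process below the level $K/\log K$ or $K/(\log K)^2$, and left open the speed of convergence for the hitting times. We determine the exact range of this approximation, with no stability assumption on the residents. It is $o(K)$ when $\lambda\le r/2$ and $o(K^{r/(2\lambda)})$ otherwise, where $r$ is the invasion fitness and $\lambda$ is the eigenvalue of the resident equilibrium. For $\lambda\le0$ we give matching upper and lower bounds on the probability that the approximation fails. We then prove central limit theorems for the error and for the hitting times. For stable residents and for the SIR epidemic, the speed at macroscopic levels is $\sqrt{(\log K)/K}$.
\end{abstract}

\noindent\emph{MSC:} 60J80, 60F05, 60J27, 92D25.\\
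\emph{Keywords:} invasion process, branching process, coupling, unstable manifold, hitting times.

\section{Introduction and main results}

An advantageous mutant appearing in a large resident population first multiplies like a branching process, and later follows a differential equation. This description is a basic tool in epidemiology and in adaptive dynamics \cite{BD,Ch}. Bansaye, Erny and M\'el\'eard \cite{BEM} made it quantitative for two-type birth and death processes. For their model, we determine how far the branching approximation extends, how likely it is to fail, and what the next term in the expansion of the hitting times is.

Let $N^K_R$ and $N^K_M$ be the numbers of residents and mutants, and let $X=(X_R,X_M)=(N_R^K,N_M^K)/K$. For $\bullet\in\{R,M\}$,
\begin{align}
N^K_\bullet(t)=N^K_\bullet(0)&+\int_{[0,t]\times\R_+}\un_{\{u\le N^K_\bullet(s-)b_\bullet(X(s-))\}}\,\N^b_\bullet(ds,du)\nonumber\\
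&-\int_{[0,t]\times\R_+}\un_{\{u\le N^K_\bullet(s-)d_\bullet(X(s-))\}}\,\N^d_\bullet(ds,du).\label{sde}
\end{align}
The four measures are Poisson, with Lebesgue intensity, with respect to a common filtration $(\mathcal F_t)$. For each type, $\N^b_\bullet$ and $\N^d_\bullet$ are independent. Any dependence between the two types is allowed, which is needed for epidemics. Put $F_\bullet=b_\bullet-d_\bullet$ and $G_\bullet(x)=x_\bullet F_\bullet(x)$. The associated dynamical system is $x'=G(x)$.

The process starts with one mutant, near an equilibrium $x^\star=(x_R^\star,0)$. Write $b_\star=b_M(x^\star)$, $d_\star=d_M(x^\star)$ and $r=b_\star-d_\star>0$. The mutant process $N=N^K_M$ is compared with the branching process
\begin{equation}\label{defZ}
Z(t)=1+\int_{[0,t]\times\R_+}\un_{\{u\le b_\star Z(s-)\}}\,\N^b_M(ds,du)-\int_{[0,t]\times\R_+}\un_{\{u\le d_\star Z(s-)\}}\,\N^d_M(ds,du).
\end{equation}
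The martingale $W(t)=e^{-rt}Z(t)$ converges a.s. to a variable $W$ with mean $1$ and variance $(b_\star+d_\star)/r$. The event $\{W>0\}$ is the survival event of $Z$. It has probability $r/b_\star$, and conditionally on it $W$ is exponential \cite[Chapter III]{AN}. For an integer $n$ and $\eta>0$, set
$$T_n=\inf\{t\ge0:N(t)\ge n\},\qquad p_K(n,\eta)=\P\Big(\sup_{t\le T_n}\Big|\frac{N(t)}{Z(t)}-1\Big|>\eta\,;\,W>0\Big).$$
An explosion of \eqref{sde} before $T_n$ is counted as a failure of the approximation. The results depend on
$$\lambda=x_R^\star\,\partial_RF_R(x^\star),\qquad \sigma^2=x_R^\star\,(b_R+d_R)(x^\star),\qquad a=\partial_RF_M(x^\star),$$
which measure the stability of the residents, their noise, and their effect on the mutants.

Theorem 2.2 of \cite{BEM} gives $p_K(n,\eta)\to0$ for $n\ll K/\log K$ if $\lambda<0$, and for $n\ll K/(\log K)^2$ if $\lambda=0$. Its explicit bounds are at best of order $K^{-1/22}$. Theorem 4.1 of \cite{BEM} states that, for $\lambda\le0$ and a suitable function $\tau$,
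\begin{equation}\label{defE}
E_K=T_n-\frac1r\log\frac nW-\tau(n/K)
\end{equation}
tends to $0$ in probability on $\{W>0\}$. The speed of this convergence is left open there.

Two other works are close to ours. Barbour, Hamza, Kaspi and Klebaner \cite{BHKK} treat several types, with residents that are not unstable. They prove a branching approximation in total variation below $K^{2/3-\eps}$, followed by a randomly delayed deterministic approximation with error $K^{-\gamma}$ for some $\gamma>0$. The delay can be expressed as a random initial condition $H(W)$, see \cite{BChK,BCJK}. For a single type in discrete time, Bauman, Chigansky and Klebaner \cite{BCK} introduced the comparison of the density with $H(Z/K)$ and obtained an error $\OP(K^{-1/2}\log K)$. They asked whether the logarithm can be avoided and whether a central limit theorem holds. Recent work has turned to other regimes, such as vanishing fitness \cite{BBEG} and cyclic residents \cite{BMST}.

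Our first result, Theorem \ref{thm:bound}, gives the order of $p_K(n,\eta)$ for $\lambda\le0$ and $n\le c\eta K$. For instance, if $\lambda<0$ and $a\neq0$, then for $K$, $n$ and $1/\eta$ large enough,
$$p_K(n,\eta)\asymp\min\Big(1,\frac{\min(n,1/\eta)}{\sqrt K}\Big).$$
For the SIR epidemic, the right-hand side is replaced by its square. The proof rests on the fact that $(N-Z)/\max(N,Z)$ is an exact martingale when the rates are frozen at $x^\star$.

Theorem \ref{thm:range} covers every $\lambda\in\R$. Outside degenerate cases, the branching approximation holds until $T_n$ if and only if
$$n\ll K_c,\qquad\text{where}\quad K_c=K\ \text{ if }\lambda\le r/2,\qquad K_c=K^{r/(2\lambda)}\ \text{ if }\lambda>r/2 .$$

We then follow the process up to macroscopic levels, using the comparison of \cite{BCK}, and identify the limit law of the error (Theorem \ref{thm:dyn}). This answers the question of \cite{BEM} on hitting times (Theorem \ref{thm:hit}). For $n=\lfloor vK\rfloor$, conditionally on $W>0$,
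\begin{align*}
\sqrt{K/\log K}\;E_K&\Longrightarrow \Big(\frac{\chi+a^2\sigma^2/\lambda^2}{2r^3}\Big)^{1/2}\xi&&\text{if }\lambda<0\text{ or }\sigma=0,\\
\sqrt{K/(\log K)^3}\;E_K&\Longrightarrow \frac{a\sigma}{\sqrt{6r^5}}\;\xi&&\text{if }\lambda=0<\sigma,\\
K^{1/2-\lambda/r}\,E_K&\Longrightarrow \frac{\sigma\psi(v)}{r\sqrt{2\lambda}}\,\Big(\frac vW\Big)^{\lambda/r}\xi&&\text{if }0<\lambda<r/2 .
\end{align*}
Here $\xi$ is standard Gaussian and independent of $W$, the quantities $\chi$ and $\psi$ are given in \eqref{constants} and \eqref{defpsi}, and $a^2\sigma^2/\lambda^2$ is read as $0$ when $\sigma=0$. The threshold $\lambda=r/2$ is sharp (Corollary \ref{cor:hit}). Corollary \ref{cor:fixed} answers the two questions of \cite{BCK} for the present continuous-time model: a factor $\sqrt{\log K}$ is necessary, and a central limit theorem holds. All these rates refer to the coupling \eqref{sde}--\eqref{defZ}, which is that of \cite{BEM}.

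\paragraph*{Assumptions.} The following is in force throughout. No sign is imposed on $\lambda$.

\begin{hyp}\label{hyp}
The functions $b_R,d_R,b_M,d_M$ belong to $C^2(\R_+^2,\R_+)$. We have $x_R^\star>0$, $F_R(x^\star)=0$ and $r>0$. Initially, $N_M^K(0)=1$ and $|N_R^K(0)-Kx_R^\star|\le C$.
\end{hyp}

If $\sigma=0$, the nonnegative functions $b_R(\cdot,0)$ and $d_R(\cdot,0)$ vanish at $x_R^\star$, hence so do their derivatives, and $\lambda=0$. Thus in all cases, on compact sets,
\begin{equation}\label{noise}
x_R(b_R+d_R)(x)\le C\big(\sigma^2+x_M+(x_R-x_R^\star)^2\big).
\end{equation}

\paragraph*{Notation.}
\begin{itemize}
\item We put $\rho=\lambda/r$. If $\lambda<r$, the Jacobian matrix $J=G'(x^\star)$ has the eigenvector $\ee=(x_R^\star\partial_MF_R(x^\star)/(r-\lambda),\,1)$ for the eigenvalue $r$, and we set
\begin{equation}\label{constants}
\kappa=\frac{\nabla F_M(x^\star)\cdot\ee}{r},\qquad \chi=|\kappa b_\star+\nabla b_M(x^\star)\cdot\ee|+|\kappa d_\star+\nabla d_M(x^\star)\cdot\ee|\ \ge\ 2r|\kappa| .
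\end{equation}
\item We write $Y=X_R-x_R^\star$, $\cE=|Y|+X_M$, $V=\max(N,Z)$ and $Q=(N-Z)/V$, with $0/0=0$.
\item $D=\inf\{t:N(t)\ne Z(t)\}$ is the decoupling time. Its intensity is
\begin{equation}\label{intD}
\un_{\{t\le D\}}\,Z\,\big(|b_M(X)-b_\star|+|d_M(X)-d_\star|\big).
\end{equation}
\item $\P^*=\P(\cdot\,|\,W>0)$, $\|\cdot\|_p$ is the $L^p$ norm, and $u_x=r^{-1}\log x$.
\item The positive constants $c,C$ do not depend on $K,n,\eta$ and may vary between occurrences. We write $\asymp$ for two-sided bounds with such constants.
\end{itemize}

\section{Approximation by the branching process}\label{sec:branch}

For $\lambda\le0$ and $m\ge2$, let
$$\omega(m)=\begin{cases}1&\text{if }\lambda<0,\\ \sqrt{\log m}&\text{if }\lambda=0,\end{cases}\qquad\qquad \pi_K(m)=\sigma\,\frac{m\,\omega(m)}{\sqrt K}+\frac{m^2}K .$$

\begin{theorem}\label{thm:bound}
Assume $\lambda\le0$. For $n\ge2$ and $\eta\in(0,1/2]$, put $m=\min(n,1/\eta)$.

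i) There exist $c,C>0$ such that, for all $K\geq 2$ and $n\le c\eta K$,
$$p_K(n,\eta)\le C\,\pi_K(m),$$
provided that $m\le\sqrt K/\log K$ in the case $\lambda=0<\sigma$.

ii) Suppose that $a\sigma\ne0$, or that $\sigma=0$ and $\kappa\ne0$. There exist $c,m_0,K_0>0$ such that, whenever $m\ge m_0$ and $K\ge K_0$,
$$p_K(n,\eta)\ge c\,\min(1,\pi_K(m)).$$
\end{theorem}

When $\lambda=0<\sigma$, the bound in i) is trivial for $m\ge\sqrt{K/\log K}$, so the proviso only leaves out a logarithmic window. In that window the proof gives the additional term $C\pi_K(m)^2\log^3(2n/m)$.

\begin{theorem}\label{thm:range}
Let $\lambda\in\R$. If $n_K\ll K_c$, then $p_K(n_K,\eta)\to0$ for every $\eta>0$. The converse holds if $\lambda<r/2$ and $\kappa\ne0$, or if $\lambda\ge r/2$ and $a\ne0$.
\end{theorem}

This section contains the proof of Theorem \ref{thm:bound} i). The other assertions are proved in Section \ref{sec:opt}. We start with the relative difference $Q$. Identity \eqref{polya} below is a form of the classical martingale property of proportions in a P\'olya urn.

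\begin{lemma}\label{lem:Q}
Let $\lambda\in\R$ and let $S,T$ be stopping times. On $\{S<T\}$, suppose that $N(S)=Z(S)$ and that, during $[S,T)$, we have $N,Z\ge1$ and $X$ stays in a fixed compact set. All integrals below are taken over $[S,T)$, which may be empty.

i) For $j\ge1$, $\ \E\int|Q|V^{-j}dt\le C\,\E\int\cE V^{-j}dt$.

ii) On $[S,T]$, $dQ=O(\cE)\,dt+dM$, where $M$ is a local martingale which vanishes up to time $S$ and satisfies
$$\E\sup_{t\le T}M(t)^4\le C\,\E\Big[\Big(\int\cE V^{-1}dt\Big)^2+\int\cE V^{-3}dt\Big].$$
\end{lemma}

\begin{proof}
Let $\cL$ be the generator of $Z$, and let $\cL_0$ be the generator of $(N,Z)$ when $X$ is frozen at $x^\star$. Under $\cL_0$, the quantities $i=\min(N,Z)$ and $k=|N-Z|$ evolve as independent copies of $Z$, and $V=i+k$, $|Q|=k/V$. Since $ik+k(k\pm1)=k(V\pm1)$, we get for any function $g$
\begin{equation}\label{polya}
\cL_0\big(|Q|g(V)\big)=b_\star k\big(g(V+1)-g(V)\big)+d_\star k\big(g(V-1)-g(V)\big)=|Q|\,\cL g(V).
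\end{equation}
The same holds with $Q$ in place of $|Q|$, because $N-Z$ does not change sign under $\cL_0$.

Let $g_0=1$, let $g_j\asymp V^{-j}$ be the functions of Lemma \ref{lem:Z} i), and let $\varphi=Qg_j(V)$ or $|Q|g_j(V)$. The pair $(N,Z)$ has six possible transitions. The two simultaneous ones have rates at most $CV$ and change $\varphi$ by at most $C|Q|V^{-j-1}$. The other four change $\varphi$ by at most $CV^{-j-1}$ and have total rate
\begin{equation}\label{single}
|Nb_M(X)-Zb_\star|+|Nd_M(X)-Zd_\star|\le CV(|Q|+\cE).
\end{equation}
Each of the six rates differs from its frozen value by at most $CV\cE$. Hence $\varphi$ has drift $\cL_0\varphi+O(\cE V^{-j})$. For $p\ge1$, the compensator of $\sum|\Delta\varphi|^p$ has density at most
\begin{equation}\label{jumps}
C(|Q|+\cE)V^{1-p(j+1)} .
\end{equation}

Take $\varphi=|Q|g_j(V)$ with $j\ge1$, and call $M_j$ its martingale part. As $\varphi\ge0$, $\varphi(S)=0$ and $\cL g_j\le-cg_j$,
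\begin{equation}\label{lyap}
c\int_S^t|Q|V^{-j}ds\le C\int_S^t\cE V^{-j}ds+M_j(t),\qquad S\le t\le T.
\end{equation}
Localizing and taking expectations gives i).

By \eqref{jumps}, i) and Doob's inequality, $\E\sup M_1^2\le C\E\int\cE V^{-3}dt$. So \eqref{lyap} shows that $\E(\int|Q|V^{-1}dt)^2$ is bounded by the right-hand side of ii). Now take $\varphi=Q$, for which $\cL_0\varphi=0$. By \eqref{jumps}, its martingale part satisfies
$$\langle M\rangle_T\le C\int(|Q|+\cE)V^{-1}dt,\qquad \E\sum|\Delta M|^4\le C\,\E\int(|Q|+\cE)V^{-3}dt .$$
Inequality \eqref{burk} of the Appendix, with $p=4$, yields ii).
\end{proof}

We next control the residents on the time intervals during which $Z$ doubles. For $k\ge0$, let
$$t_k=\inf\{t:Z(t)\in\{0,2^k\}\},\qquad I_k=[t_k,t_{k+1}),\qquad\omega_k=\omega(2^{k+1}),$$
and let
$$\zeta=\inf\Big\{t:\ \cE(t)+\int_0^t\cE\,ds\ge1\ \text{ or }\ |Q(t)|>\tfrac12\ \text{ or }\ Z(t)=0\Big\}.$$
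The martingale $M^Z(t)=Z(t)-1-r\int_0^tZ\,ds$ has bracket $(b_\star+d_\star)\int_0^tZ\,ds$. By Lemma \ref{lem:Z} ii) and \eqref{burk},
\begin{equation}\label{MZ}
r\int_0^tZ\,ds\le Z(t)+|M^Z(t)|,\qquad \Big\|\sup_{t\le t_k}|M^Z(t)|\Big\|_4\le C2^{k/2}.
\end{equation}

\begin{lemma}\label{lem:res}
Assume $\lambda\le0$. There are random variables $\Gamma_k\geq 0$ such that $\cE\le CZ/K+\Gamma_k$ on $I_k\cap[0,\zeta)$, and
$$\|\Gamma_k\|_4\le C\big(\sigma\omega_kK^{-1/2}+2^{k/2}K^{-1}\big).$$
\end{lemma}

\begin{proof}
Let $M^R$ be the martingale part of $X_R$, stopped at $\zeta$. Its jumps have size $1/K$, and its bracket has density $X_R(b_R+d_R)(X)/K$. Before $\zeta$ we have $N\le2Z$ and
$$dY=\big(\lambda Y+O(X_M+Y^2)\big)dt+dM^R .$$
Put $\Xi(t)=e^{\lambda t}\sup_{t'\le t}|\int_0^{t'}e^{-\lambda s}dM^R(s)|$. We apply Gronwall's lemma to $e^{-\lambda t}|Y(t)|$, using $\int_0^\zeta|Y|\,ds\le1$, and obtain
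\begin{equation}\label{Ybound}
|Y(t)|\le C\Big(\frac1K+\frac1K\int_0^tZ\,ds+\Xi(t)\Big),\qquad t<\zeta .
\end{equation}
By \eqref{MZ} we can take $\Gamma_k=C\sup_{I_k}(\Xi+|M^Z|/K)$, and it remains to estimate $\sup_{I_k}\Xi$.

If $\lambda<0$, then $\sigma>0$, and \eqref{burk} gives $\|\sup_{[i,i+1]}\Xi\|_8\le CK^{-1/2}$ for every $i$. The Cauchy--Schwarz inequality and Lemma \ref{lem:Z} iii) then give
$$\E\sup_{I_k}\Xi^4\le CK^{-2}\sum_{i\ge0}\P\big(I_k\cap[i,i+1]\ne\emptyset\big)^{1/2}\le CK^{-2}.$$

If $\lambda=0$, we use \eqref{noise}, \eqref{Ybound} and $\int_0^{t\wedge\zeta}Y^2ds\le\sup_{s<t\wedge\zeta}|Y(s)|$ to get
$$\langle M^R\rangle_t\le\frac CK\Big(\sigma^2t+\frac1K+\frac1K\int_0^tZ\,ds+\Xi(t)\Big).$$
The number $y=\|\Xi(t_{k+1})\|_4$ is finite, since $\langle M^R\rangle_t\le Ct/K$. By \eqref{burk} and Lemma \ref{lem:Z} ii), it satisfies $y^2\le C(\sigma^2(k+1)/K+2^k/K^2+y/K)$. This implies the claim.
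\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound} i)]
Write $\pi=\pi_K(m)$. As $\pi\ge4/K$, we may assume that $K$ is large and that $\pi\le1$. We take $c\le1$. Define integers $k_0<k_1$ by $m\le2^{k_0}<2m$ and $2n\le2^{k_1}<4n$. Put $\ell=k_1-k_0$ and $x=m/\sqrt K\le1$. The hypotheses give $2^\ell\le4/x^2$ and $\pi\le C\sqrt x$. Therefore
\begin{equation}\label{ell}
\ell^3\pi\le C .
\end{equation}
This is the only use of the proviso. Let $\eps_k=\sigma\omega_kK^{-1/2}+2^k/K$. Then $\eps_k$ increases, $2^{-k}\eps_k$ does not increase, and $m\eps_{k_0}\le C\pi$. Lemmas \ref{lem:res} and \ref{lem:Z} ii) give, for each $j\in\mathbb Z$,
\begin{equation}\label{block}
\Big\|\int_{I_k\cap[0,\zeta)}\cE Z^jdt\Big\|_2\le C\eps_k2^{kj}.
\end{equation}

\emph{Step 1: the residents stay near equilibrium.} By Lemma \ref{lem:res} and \eqref{MZ}, for $t_i\le t<t_{k_1}\wedge\zeta$,
\begin{equation}\label{Theta}
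\cE(t)+\int_{t_i}^t\cE\,ds\le C_1\frac nK+\Theta_i,\qquad\Theta_i=\frac CK|M^Z(t_{k_1})|+\sum_{i\le k<k_1}(1+|I_k|)\Gamma_k .
\end{equation}
H\"older's inequality gives $\|\Theta_i\|_3\le C(\sqrt n/K+\sigma K^{-1/2}\sum_{i\le k<k_1}\omega_k)$. In particular $\|\Theta_0\|_3\le C(\log K)^{3/2}K^{-1/2}$, so that $\P(\Theta_0>1/4)\le C/K\le C\pi$. Choose $c\le1/(4C_1)$. The jumps of $\cE$ are at most $2/K$. Hence, on $\{\Theta_0\le1/4\}$, the first condition in the definition of $\zeta$ is not met on $[0,t_{k_1}\wedge\zeta]$.

\emph{Step 2: exact coupling below $m$.} By \eqref{intD} and \eqref{block},
$$\P(D\le t_{k_0}\wedge\zeta)\le C\sum_{k<k_0}2^k\eps_k\le C\pi .$$
With Step 1, this shows that $t_{k_0}<D\wedge\zeta$ on $\{W>0\}$, outside an event of probability $C\pi$. If $m=n$, we then have $T_n\le t_{k_0}<D$, and the proof is complete.

\emph{Step 3: above $m=1/\eta$.} Apply Lemma \ref{lem:Q} with $T=t_{k_1}\wedge\zeta\wedge\inf\{t:|Q(t)|>\eta/2\}$, and with $S=t_{k_0}$ if $D>t_{k_0}$, $S=\infty$ otherwise. By \eqref{block} and \eqref{ell},
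$$\P\big(\sup|M|>\eta/4\big)\le Cm^4\Big[\Big(\sum_{k_0\le k<k_1}\eps_k2^{-k}\Big)^2+\sum_{k\ge k_0}\eps_k2^{-3k}\Big]\le C(\ell^2\pi^2+\pi)\le C\pi .$$
By \eqref{Theta}, there is $C_2$ such that $|Q|\le C_2(C_1n/K+\Theta_{k_0})+\sup|M|$ on $[S,T]$. Since $\omega_k\le\omega_{k_0}\sqrt{1+\ell}$ for $k\le k_1$,
$$\P(C_2\Theta_{k_0}>\eta/8)\le Cm^2\|\Theta_{k_0}\|_2^2\le C(m^2/K+\ell^3\pi^2)\le C\pi .$$
Choose also $c\le1/(8C_1C_2)$. On $\{W>0\}$, outside an event of probability $C\pi$, we obtain $|Q|\le\eta/2$ on the closed interval $[0,T]$. Together with Step 1, this forces $T=t_{k_1}$. Then $N(T)\ge\frac342^{k_1}\ge n$, so $T_n\le T$. Finally, $|Q|\le\eta/2$ implies $|N/Z-1|\le\eta$.
\end{proof}

\section{Approximation along the dynamical system}

\subsection{The invasion trajectory}

When $\lambda<r/2$, the process follows the orbit which leaves $x^\star$ in the direction $\ee$. This orbit is given by the classical Lyapunov--Perron construction, which we recall in order to obtain the regularity we need.

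\begin{prop}\label{prop:H}
Assume $\lambda<r/2$. There is a unique maximal solution $t\mapsto H(e^{rt})$ of $x'=G(x)$ such that $H(z)=x^\star+z\ee+O(z^2)$ as $z\downarrow0$. Let $[0,\bar z)$ be the largest interval on which $H$ is defined and $F_M(H)>0$, and let $\bar v=H_M(\bar z-)$. On $[0,\bar v)$, define
$$\theta=H_M^{-1},\qquad h=H_R\circ\theta,\qquad f(x)=F_M(h(x),x),\qquad\tau(x)=\frac1r\log\frac{\theta(x)}x,\quad\tau(0)=0 .$$
Then $h'$ and $\tau'$ are locally Lipschitz on $[0,\bar v)$, and
\begin{equation}\label{invar}
h'(x)\,xf(x)=G_R(h(x),x),\qquad x\tau'(x)=\frac1{f(x)}-\frac1r,\qquad r\tau(x)=-\kappa x+O(x^2).
\end{equation}
\end{prop}

\begin{proof}
Let $\widehat G(y)=G(x^\star+y)-Jy$. Near $0$ we have $|\widehat G(y)-\widehat G(y')|\le C(|y|+|y'|)|y-y'|$, and $\|e^{Jt}\|\le Ce^{rt}$ for $t\ge0$. A function $x^\star+e^{rt}\ee+y(t)$ with $y(t)=O(e^{2rt})$ as $t\to-\infty$ solves the equation if and only if
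$$y(t)=\int_{-\infty}^te^{J(t-s)}\widehat G\big(e^{rs}\ee+y(s)\big)\,ds .$$
For $C_0$ large and then $s_0$ sufficiently negative, the right-hand side is a contraction of the ball $\{\sup_{t\le s_0}e^{-2rt}|y(t)|\le C_0\}$. This gives existence and uniqueness.

From $rzH'=G(H)$ we get $H'(z)=\ee+O(z)$, and then $rzH''=(G'(H)-r)H'=O(z)$. So $H''$ is bounded near $0$. As $H_M'>0$ on $[0,\bar z)$, the functions $\theta'$, $h'$ and $f'$ are locally Lipschitz. The first two identities in \eqref{invar} restate $rzH'=G(H)$. The second one can be written $\tau'(x)=-(rf(x))^{-1}\int_0^1f'(sx)\,ds$. Hence $\tau'$ is locally Lipschitz, and $f'(0)=r\kappa$ gives the last expansion.
\end{proof}

The function $\tau$ is that of \cite{BEM}, and $\bar v$ is at least the maximal level $v_\star$ considered there. Both facts follow by taking initial points on the orbit $H$ in the definitions of \cite[Section 3.1]{BEM}.

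When $\lambda\ge r/2$, only levels $o(K)$ are relevant. We then set by convention $H(z)=(x_R^\star,z)$, $\theta(x)=x$, $h\equiv x_R^\star$, $f\equiv r$, $\tau\equiv0$ and $\bar v=\infty$. We write $\iota=\un_{\{\lambda\ge r/2\}}$. In all cases, the functions
$$\Lambda(x)=\partial_RG_R(h(x),x)-h'(x)\,\partial_RG_M(h(x),x),\qquad A(x)=\frac{r\,\partial_RF_M(h(x),x)}{f(x)}$$
are locally Lipschitz, with $\Lambda(0)=\lambda$ and $A(0)=a$. For $\lambda>0$, put $x_v(s)=H_M(\theta(v)e^{rs})$ and
\begin{equation}\label{defpsi}
\psi(v)=e^{\lambda\tau(v)}\int_{-\infty}^0A(x_v(s))\exp\Big(\lambda s+\int_{-\infty}^s\big(\Lambda(x_v(s'))-\lambda\big)ds'\Big)ds .
\end{equation}
Note that $\psi(0)=a/\lambda$.

\subsection{Fluctuations of the stochastic process}

We measure the error across the orbit and along it by
$$U=X_R-h(X_M),\qquad\Phi=\log\frac NZ+r\tau(X_M).$$
These definitions mean that
\begin{equation}\label{ident}
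X=H(e^{\Phi}Z/K)+(U,0),\qquad T_n=\frac1r\log\frac n{W(T_n)}+\tau(n/K)-\frac{\Phi(T_n)}r .
\end{equation}

\begin{theorem}\label{thm:dyn}
Let $n=n_K\to\infty$ be integers such that $n/K\to v\in[0,\bar v)$ and $\log n/\log K\to\alpha$. Define $\delta=\delta_K$ and $\Sigma\ge0$ by
\begin{align*}
&\textup{(I)}&&\lambda<0\text{ or }\sigma=0:&\delta&=\sqrt{\frac{\log K}K},&\Sigma^2&=\frac{(\alpha-\frac12)_+}r\Big(\chi+\frac{a^2\sigma^2}{\lambda^2}\Big),\\
&\textup{(II)}&&\lambda=0<\sigma:&\delta&=\sqrt{\frac{(\log K)^3}K},&\Sigma^2&=\frac{a^2\sigma^2(\alpha-\frac12)_+^2(\alpha+1)}{3r^3},\\
&\textup{(III)}&&\lambda>0:&\delta&=\frac{n^\rho}{\sqrt K},&\Sigma^2&=\frac{\sigma^2\psi(v)^2}{2\lambda W^{2\rho}} .
\end{align*}
In case \textup{(III)}, assume that $1/n\ll\delta\ll1$. Then $\P^*(T_n<\infty)\to1$ and, under $\P^*$,
$$\sup_{t\le T_n}\big(|\Phi(t)|+|U(t)|\big)=\OP(\delta),\qquad\big(W,\ \Phi(T_n)/\delta\big)\Longrightarrow(W,\ \Sigma\xi),$$
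where $\xi$ is a standard Gaussian variable independent of $W$.
\end{theorem}

In particular, $X_M/H_M(Z/K)=1+\OP(\delta)$ uniformly on $[0,T_n]$. A single approximation thus covers the whole invasion. The theorem and \eqref{invar} also show that the condition $n\le c\eta K$ in Theorem \ref{thm:bound} is needed when $\kappa\neq0$: for a small fixed $\eta$ and $n\ge2\eta K/|\kappa|$, we have $p_K(n,\eta)\to\P(W>0)$.

For the proof, fix $v'\in(v,\bar v)$ and $L>1$. Constants may now depend on $v'$ and $L$. The events $\Omega_L=\{1/L<W(t)<L\text{ for all }t\}$ increase a.s. to $\{W>0\}$, so it suffices to argue on $\Omega_L$. For $2\le n\le v'K$, let
$$\vt=T_n\wedge\inf\Big\{t:\ W(t)\notin(1/L,L)\ \text{ or }\ |\Phi(t)|\ge1\ \text{ or }\ |U(t)|+\int_0^t|U|\,ds\ge1\Big\}.$$
On $[0,\vt)$, the process $X$ is bounded and
\begin{equation}\label{apriori}
N\asymp Z\asymp e^{rt},\qquad\cE\le C(|U|+X_M),\qquad|Q|\le C(|\Phi|+X_M).
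\end{equation}
Hence $\vt\le u_n+C$ and $\int_0^\vt X_M\,dt\le Cn/K$.

Let $M^R$ and $M^h$ be the martingale parts of $X_R$ and $h(X_M)$, stopped at $\vt$. Their jumps are $O(1/K)$. The first one will be compared with the L\'evy process
$$M^0(t)=K^{-1}(\N^b_R-\N^d_R)\big([0,t]\times[0,K\sigma^2/2]\big).$$
Since $x_R^\star b_R(x^\star)=x_R^\star d_R(x^\star)=\sigma^2/2$, we have before $\vt$
\begin{equation}\label{brackets}
d\langle M^R\rangle=\frac{\sigma^2+O(\cE)}K\,dt,\qquad d\langle M^R-M^0\rangle\le\frac{C\cE}K\,dt,\qquad d\langle M^h\rangle\le\frac{CX_M}K\,dt .
\end{equation}
As $h'$ is Lipschitz, the drift of $U$ is $G_R(X)-h'(X_M)G_M(X)+O(X_M/K)$. We expand it around $(h(X_M),X_M)$ and use \eqref{invar} if $\iota=0$, or $G_R(x_R^\star,x)=O(x)$ if $\iota=1$. This gives
\begin{equation}\label{dU}
dU=\Lambda_tU\,dt+O\big(X_M/K+\iota X_M\big)dt+dM^R-dM^h,
\end{equation}
for an adapted process $\Lambda_t=\Lambda(X_M(t))+O(|U(t)|)$. On $[0,\vt]$, the process $\Pi(t)=\exp\int_0^t\Lambda_s\,ds$ satisfies $\Pi(t)\asymp e^{\lambda t}$, and
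\begin{equation}\label{varconst}
\frac{U(t)}{\Pi(t)}=\int_0^t\Pi(s)^{-1}d(M^R-M^h)(s)+O\Big(\frac{1+e^{-\lambda t}+\iota\sqrt n}K\Big).
\end{equation}
For the last term we used $e^{-\lambda s}X_M(s)\le Ce^{rs/2}/K$ when $\iota=1$.

\begin{lemma}\label{lem:U}
Let $w(t)^2=1+\int_0^te^{2\lambda s}ds$. For all $2\le n\le v'K$, $t\ge0$ and $m\ge1$,
\begin{gather}
\Big\|\sup_{s\in[t,t+1],\,s\le\vt}|U(s)|\Big\|_4\le\begin{cases}Cw(t)/\sqrt K&\text{if }\sigma>0,\\ Ce^{rt/2}/K&\text{if }\sigma=0,\end{cases}\label{Ubound}\\
\E[\cE(t);t<\vt]\le C\Big(\frac{\sigma w(t)}{\sqrt K}+\frac{e^{rt}}K\Big),\qquad\P(D\le u_m\wedge\vt)\le C\Big(\frac{\sigma m\,w(u_m)}{\sqrt K}+\frac{m^2}K\Big).\label{Dbound}
\end{gather}
\end{lemma}

\begin{proof}
If $\sigma>0$, apply \eqref{burk} to \eqref{varconst}. The bracket of $M^R-M^h$ has density at most $C/K$, and $1+e^{\lambda t}\le Cw(t)$, which gives \eqref{Ubound}.

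If $\sigma=0$, then $\lambda=0$, and by \eqref{noise} this density is at most $C(X_M+U^2)/K$. Moreover $\int U^2ds\le\sup|U|$ on any subinterval of $[0,\vt]$. So the finite number $y=\|\sup_{s\le(t+1)\wedge\vt}|U(s)|\|_4$ satisfies $y^2\le C(e^{rt}/K^2+y/K)$, and \eqref{Ubound} follows.

The bounds \eqref{Dbound} are consequences of \eqref{Ubound}, \eqref{apriori} and \eqref{intD}.
\end{proof}

In the setting of Theorem \ref{thm:dyn}, put $\bar U=\sup_{t\le\vt}|U(t)|$. Summing \eqref{Ubound}, or its fourth power, over the unit intervals which cover $[0,u_n+C]$, we get
\begin{equation}\label{Usum}
\bar U=\begin{cases}\oP(\delta)&\text{in (I), (II)},\\ \OP(\delta)&\text{in (III)},\end{cases}\qquad
\int_0^\vt|U|\,dt=\begin{cases}\oP(1)&\text{if }\lambda<0,\\ \oP(\delta)&\text{if }\sigma=0,\\ \OP(\delta)&\text{in (II), (III)}.\end{cases}
\end{equation}
In all cases $\int_0^\vt U^2dt=\oP(\delta)$ and $\int_0^\vt X_M|U|\,dt\le C\bar U$.

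The error $\Phi$ only builds up once the exact coupling has ended. Put $m=\sqrt K/(\log K)^{1/4}$ in case (I), and $m=1/\delta$ in cases (II) and (III). Let $S=u_m$ if $u_m<D\wedge\vt$, and $S=\infty$ otherwise. For large $K$ we have $N,Z\ge2$ on $[S,\vt)$. Let $M^\Phi$ be the martingale part of $\log(N/Z)$ on $[S,\vt]$, taken to be $0$ up to time $S$.

\begin{lemma}\label{lem:Phi}
We have $\P(D\le u_m\wedge\vt)\to0$. On $\Omega_L$, uniformly for $t\le\vt$,
\begin{equation}\label{decomp}
\Phi(t)=\int_{S\wedge t}^tA(X_M)\,U\,ds+M^\Phi(t)+\oP(\delta).
\end{equation}
Moreover, $\E\langle M^\Phi\rangle_\vt=O(\delta^2)$ in case \textup{(I)} with $\alpha>1/2$, and $\E\langle M^\Phi\rangle_\vt=o(\delta^2)$ in all other cases.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{Dbound}. In case (III), note that $m^{1+\rho}/\sqrt K=(m/n)^\rho\to0$ and $m^2/K=n^{-2\rho}$. On $\Omega_L\cap\{D>u_m\wedge\vt\}$, we have $\Phi=r\tau(X_M)=O(m/K)=o(\delta)$ up to time $u_m\wedge\vt$.

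Let $B=\int_{[S,\vt)}(|Q|+\cE)V^{-1}dt$. By Lemma \ref{lem:Q} i) and \eqref{Dbound},
$$\E B\le C\int_{[u_m,\,u_n+C]}\Big(\frac{\sigma w(t)e^{-rt}}{\sqrt K}+\frac1K\Big)dt .$$
In case (I), this is at most $C((\log K)^{1/4}+(u_n-u_m)_+)/K$. In case (II), it is $O((\log K)^2/K)=o(\delta^2)$. In case (III), it is at most
$$C\delta\int_m^{Cn}\Big(\frac xn\Big)^\rho\frac{dx}{x^2}+C\frac{\log n}K\le C\delta^2\Big(\Big(\frac mn\Big)^{\rho\wedge\frac12}+\frac{\log n}{n^{2\rho}}\Big)=o(\delta^2).$$
The jumps of $\log(N/Z)$ are $O(1/V)$, and $O(|Q|/V)$ for simultaneous transitions. By \eqref{single}, $\langle M^\Phi\rangle_\vt\le CB$, which proves the last claim.

For $y\ge2$, the functions $y\log(1\pm1/y)\mp1$ are $O(1/y)$, with derivatives $O(1/y^2)$. So the drift of $\log(N/Z)$ on $[S,\vt)$ is $F_M(X)-r+O((|Q|+\cE)/V)$. The process $r\tau(X_M)$ has drift $r\tau'(X_M)G_M(X)+O(X_M/K)$, and its martingale part has bracket $O(1/K)=o(\delta^2)$. By \eqref{invar}, the main terms of the two drifts add up to
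$$r\Big(\frac{F_M(X)}{f(X_M)}-1\Big)=A(X_M)U+O(U^2+\iota X_M).$$
The integrated errors are $O(B+1/K+\int_0^\vt U^2dt+\iota n/K)$. This is $\oP(\delta)$, because $\iota=1$ implies $n/K\le\delta^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dyn}]
\emph{Step 1: the uniform bound.} In cases (II) and (III), \eqref{Usum} and Lemma \ref{lem:Phi} give $\sup_{t\le\vt}|\Phi|=\OP(\delta)$ on $\Omega_L$. If $\lambda<0$, integrating \eqref{dU} and using \eqref{Usum} gives
$$\lambda\int_S^tU\,ds=-\big(M^R(t)-M^R(S)\big)+\oP(\delta)$$
uniformly on $[S,\vt]$. Since $A(X_M)=a+O(X_M)$, we obtain in case (I), on $\Omega_L$ and uniformly for $t\le\vt$,
\begin{equation}\label{calM}
\Phi(t)=\cM(t)+\oP(\delta),\qquad\cM(t)=M^\Phi(t)-\frac a\lambda\big(M^R(t)-M^R(S\wedge t)\big).
\end{equation}
When $\sigma=0$ this holds without the last term, by \eqref{Usum}. Doob's inequality gives $\sup|\cM|=\OP(\delta)$.

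Thus in all cases $\sup_{t\le\vt}(|\Phi|+|U|)=\OP(\delta)$ and $\int_0^\vt|U|\,dt=\oP(1)$ on $\Omega_L$. As $\vt$ is finite, it follows that on $\Omega_L$, outside an event of vanishing probability,
\begin{equation}\label{vtT}
\vt=T_n=u_n+O(1).
\end{equation}
This proves the first two assertions. In cases (I) and (II) with $\alpha\le1/2$, the interval $[S,\vt]$ has length $o(\log K)$, and the same estimates give $\Phi(T_n)=\oP(\delta)$. In Steps 2 and 3 we therefore assume $\alpha>1/2$.

\emph{Step 2: the limit in case (I).} On $\{S<\infty\}$, we have $W(t)\in(1/L,L)$ for all $t\le u_m$. Together with \eqref{vtT}, this shows that $\{S<\infty\}$ and $\Omega_L$ differ by an event of vanishing probability. On $[S,\vt)$, the bracket of $M^\Phi$ has density
$$\frac{|Nb_M(X)-Zb_\star|+|Nd_M(X)-Zd_\star|}{Z^2}\Big(1+O\big(|Q|+Z^{-1}\big)\Big)+O\Big(\frac{Q^2}Z\Big).$$
By Proposition \ref{prop:H},
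$$N/Z=1+\kappa X_M+O(X_M^2+|\Phi|),\qquad X=x^\star+X_M\ee+O(X_M^2+|U|).$$
The numerator above is therefore $Z(\chi X_M+O(X_M^2+|\Phi|+|U|))$, and the density equals
$$\frac\chi K+O\Big(\frac{X_M}K+\frac{|\Phi|+|U|+1/K}Z\Big).$$
By Step 1, the error integrates to $O(1/K)+\OP(\delta/m)=\oP(\delta^2)$.

Since $|\Delta M^R|\le1/K$, the total variation of $\langle M^R,M^\Phi\rangle$ is at most $1/K$ times the compensator of $\sum|\Delta M^\Phi|$. It is thus bounded by $CK^{-1}\int_0^\vt(|Q|+\cE)\,dt=\OP(1/K)$, whatever the dependence between the Poisson measures. With \eqref{brackets}, we get uniformly on $[S,\vt]$
\begin{equation}\label{bracketM}
\langle\cM\rangle_t=\Big(\chi+\frac{a^2\sigma^2}{\lambda^2}\Big)\frac{t-S}K+\oP(\delta^2).
\end{equation}
By \eqref{vtT}, $\delta^{-2}\langle\cM\rangle_\vt\to\Sigma^2$ in probability on $\{S<\infty\}$. The jumps of $\cM$ are $O(1/m)=o(\delta)$.

Let $y>0$ be such that $\P(\Omega_L,\,W\le y)>0$. As $\cM$ vanishes up to time $u_m$, it remains a martingale after conditioning on $\{S<\infty,\,W(u_m)\le y\}\in\mathcal F_{u_m}$. Under this conditioning, the martingale central limit theorem recalled in the Appendix gives $\cM(\vt)/\delta\Rightarrow\Sigma\xi$. The conditioning event differs from $\Omega_L\cap\{W\le y\}$ by an event of vanishing probability. With \eqref{calM}, this proves the joint convergence.

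\emph{Step 3: the limit in case (II).} By \eqref{dU} and \eqref{brackets}, uniformly for $t\le\vt$,
$$|U(t)-M^0(t)|\le C\bar U\Big(\frac{e^{rt}}K+\int_0^\vt|U|\,ds\Big)+\OP(K^{-1/2}).$$
Hence $\int_0^\vt|U-M^0|\,dt=\oP(\delta)$. Also $\sup_{t\le u_n+C}|M^0(t)|=\oP(\delta)$. Lemma \ref{lem:Phi} and \eqref{vtT} then give, on $\Omega_L$,
$$\Phi(T_n)=a\int_{u_m}^{u_n}M^0(t)\,dt+\oP(\delta)=a\int_0^{u_n}\big(u_n-\max(s,u_m)\big)\,dM^0(s)+\oP(\delta).$$
The main term has variance $a^2\sigma^2(u_n-u_m)^2(u_n+2u_m)/(3K)=(\Sigma^2+o(1))\delta^2$. We conclude by Lemma \ref{lem:mix}, applied with $\Upsilon=(W,\un_{\Omega_L})$.

\emph{Step 4: the limit in case (III).} Let $\Psi_K=\int_0^\infty e^{-\lambda s}dM^0(s)$. By \eqref{brackets}, the martingale $\int\Pi^{-1}d(M^R-M^h)-\int e^{-\lambda s}dM^0$, stopped at $\vt$, has bracket at most
$$\frac CK\int_0^\vt e^{-2\lambda s}\Big(\cE(s)+\big|e^{\lambda s}/\Pi(s)-1\big|^2\Big)ds .$$
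On $\{s<\vt\}$, the term in parentheses is bounded, and for fixed $s$ it tends to $0$ in probability by Lemma \ref{lem:U}. So the expected bracket is $o(1/K)$. Moreover, $\sup_{t\ge u_m}|\int_t^\infty e^{-\lambda s}dM^0|=\OP(m^{-\rho}K^{-1/2})$ and $\iota n=o(K)$. By \eqref{varconst},
$$\sup_{u_m\le t\le\vt}\big|U(t)/\Pi(t)-\Psi_K\big|=\oP(K^{-1/2}).$$
As $\int_0^\vt\Pi\,dt\le Cn^\rho$, Lemma \ref{lem:Phi} gives on $\Omega_L$
$$\frac{\Phi(T_n)}\delta=\sqrt K\,\Psi_K\cdot n^{-\rho}\int_{u_m}^{T_n}A(X_M(t))\,\Pi(t)\,dt+\oP(1).$$
By \eqref{ident} and Step 1, the following limits hold in probability on $\Omega_L$:
$$n^{-\rho}e^{\lambda T_n}\to W^{-\rho}e^{\lambda\tau(v)},\qquad X_M(T_n+s)\to x_v(s)\quad\text{for each }s\le0 .$$
We also have $X_M(T_n+s)\le Ce^{rs}$, $T_n-u_m\to\infty$ and $\int_0^{T_n}|U|\,dt\to0$. By dominated convergence, the factor multiplying $\sqrt K\Psi_K$ tends to $W^{-\rho}\psi(v)$. By Lemma \ref{lem:mix}, $\sqrt K\Psi_K\Rightarrow\sigma\xi/\sqrt{2\lambda}$ jointly with $(W,\un_{\Omega_L})$. Letting $L\to\infty$ ends the proof.
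\end{proof}

Here is the same result at a deterministic time, which is the form considered in \cite{BCK}.

\begin{corol}\label{cor:fixed}
In case \textup{(I)}, with $\Sigma$ computed for $\alpha=1$, and conditionally on $0<W<\bar z$,
$$\sqrt{K/\log K}\,\big(X(r^{-1}\log K)-H(W)\big)\Longrightarrow\Sigma\,\xi\,WH'(W).$$
\end{corol}

\begin{proof}
Take $v\in(0,\bar v)$ and $n=\lfloor vK\rfloor$. On $\Omega_L\cap\{W<\theta(v)\}$, \eqref{ident} gives $T_n-u_K\to r^{-1}\log(\theta(v)/W)>0$ in probability. By \eqref{calM} and \eqref{bracketM}, $\Phi(u_K)=\Phi(T_n)+\oP(\delta)$. Also $U(u_K)=\oP(\delta)$, and $Z(u_K)/K=W+\OP(K^{-1/2})$ because $\E(W-W(t))^2\le Ce^{-rt}$. Expand the first identity in \eqref{ident}, then let $L\to\infty$ and $v\uparrow\bar v$.
\end{proof}

\subsection{Optimality of the branching approximation}\label{sec:opt}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Let $n_K\ll K_c$. Since $p_K(n,\eta)$ increases with $n$, we may enlarge $n_K$ so that $\log n_K\sim\log K_c$. Theorem \ref{thm:dyn} then applies with $v=0$. It shows that $\log(N/Z)=\Phi-r\tau(X_M)$ tends to $0$ uniformly on $[0,T_{n_K}]$, in $\P^*$-probability.

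Conversely, suppose that this convergence holds while $n_K\ge cK_c$ along a subsequence. Then $\sup_{t\le T_{n_K}}|\log(N/Z)|=\oP(\eps_K)$ for some $\eps_K\to0$, and we may assume $\eps_K\ge1/\log K$. If $\lambda<r/2$, take $n'=\lfloor\eps_KK\rfloor$. By Theorem \ref{thm:dyn} and \eqref{invar}, $\eps_K^{-1}\log(N/Z)(T_{n'})\to\kappa\ne0$. If $\lambda\ge r/2$, take $n'=\lfloor(\eps_K\sqrt K)^{1/\rho}\rfloor$. The same quantity then converges in law to $\Sigma\xi$, with $\Sigma>0$ because $\psi(0)=a/\lambda$. In both cases $n'\le n_K$ for large $K$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound} ii)]
Fix $v'\in(0,\bar v)$ and $L$ with $\P(\Omega_L)>0$, and define $\vt$ with the level $\lfloor v'K\rfloor$. For $m'\in[m_0,m]$, define $t_*$ by $Le^{r(t_*+1)}=m'/2$. If $m_0$ is large, then $t_*\ge1$ and $e^{rt_*}\ge2L$.

Suppose that $D\in[t_*,t_*+1]$ and $D\le\vt$. Then $D\le T_n$ and $1\le Z(D)<1/\eta$, so that $|N(D)/Z(D)-1|>\eta$. Afterwards, $Z$ survives with probability at least $r/b_\star$. By \eqref{intD},
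\begin{equation}\label{lower}
p_K(n,\eta)\ge c\,m'\inf_{t\in[t_*,t_*+1]}\E\big[\,|F_M(X(t))-r|\,;\,t<D\wedge\vt\big].
\end{equation}

If the claim fails, then $p_K/\min(1,\pi_K(m))\to0$ along a sequence with $K\to\infty$ and $m\ge m_0$. Let $m'$ be the largest element of $[m_0,m]$ such that $\pi_K(m')\le\max(\sqrt{p_K},\pi_K(m_0))$. Then
$$\pi_K(m')\to0\qquad\text{and}\qquad p_K/\pi_K(m')\to0 .$$
In particular $m'=o(\sqrt K)$. By Lemma \ref{lem:U}, and since $\Phi=r\tau(X_M)$ before $D$, we get $\P(\Omega_L,\,D\wedge\vt\le t_*+1)\to0$. Let $t=t_K\in[t_*,t_*+1]$ be arbitrary. On $\{t<\vt\}$, we have $X_M(t)\asymp m'/K$ and
$$F_M(X)-r=r\kappa X_M+aU+O(X_M^2+U^2).$$

If $\sigma=0$ and $\kappa\ne0$, then $\E[|U(t)|;t<\vt]\le C\sqrt{m'}/K$ by \eqref{Ubound}. For $m_0$ large enough, the expectation in \eqref{lower} is therefore at least $cm'/K$.

If $a\sigma\ne0$, we use $X_M(t)=o(K^{-1/2})$. By Lemma \ref{lem:U}, $\int_0^{t\wedge\vt}(X_M|U|+U^2)\,ds=\oP(K^{-1/2})$ and $\E\int_0^{t\wedge\vt}\cE\,ds\to0$. So \eqref{dU} and \eqref{brackets} give, on $\{t<\vt\}$,
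$$U(t)=\int_0^te^{\lambda(t-s)}dM^0(s)+\oP(K^{-1/2}).$$
This integral has variance of order $\omega(m')^2/K$, and is asymptotically Gaussian by Lemma \ref{lem:mix}. The expectation in \eqref{lower} is therefore at least $c\,\omega(m')/\sqrt K$ for large $K$.

In both cases $\liminf p_K/\pi_K(m')>0$, which is a contradiction.
\end{proof}

\section{Fluctuations of the hitting times}

The error $E_K$ defined in \eqref{defE} has two asymptotically independent sources. One is the coupling error $\Phi(T_n)$. The other is the part of $W$ which is still undetermined at time $T_n$.

\begin{theorem}\label{thm:hit}
In the setting of Theorem \ref{thm:dyn}, under $\P^*$,
$$E_K=\frac\delta r\,\xi_K+\Big(\frac{(b_\star+d_\star)e^{-r\tau(v)}}{r^3\,n}\Big)^{1/2}\xi'_K,\qquad\text{with}\quad(W,\xi_K,\xi'_K)\Longrightarrow(W,\Sigma\xi,\xi'),$$
where $\xi,\xi'$ are standard Gaussian and $W,\xi,\xi'$ are independent. In particular, if $v>0$, then $E_K/\delta\Rightarrow\Sigma\xi/r$.
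\end{theorem}

In case (I) with $\chi>0$, the speed is thus $n^{-1/2}$ below the level $K/\log K$, and $\sqrt{(\log K)/K}$ above it.

\begin{proof}
By \eqref{ident}, $rE_K=-\Phi(T_n)+\log(W/W(T_n))$. We put $\xi_K=-\Phi(T_n)/\delta$, and we treat the second term as in Heyde's theorem \cite{He}. By Theorem \ref{thm:dyn}, $Z(T_n)/n\to e^{r\tau(v)}$ in $\P^*$-probability. The event $\{T_n<\infty,\,Z(T_n)\ge\sqrt n\}$ belongs to $\mathcal F_{T_n}$ and differs from $\{W>0\}$ by an event of vanishing probability. On it, conditionally on $\mathcal F_{T_n}$, the ratio $W/W(T_n)$ is the average of $Z(T_n)$ independent copies of $W$. Hence the conditional law of $\sqrt{Z(T_n)}\log(W/W(T_n))$ converges to the centered Gaussian law with variance $(b_\star+d_\star)/r$. Since $\xi_K$ and $W(T_n)$ are $\mathcal F_{T_n}$-measurable and $W(T_n)\to W$ in probability, the joint convergence follows from Theorem \ref{thm:dyn}.
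\end{proof}

We can now say for which residents the first-order expansion of \cite{BEM} remains true.

\begin{corol}\label{cor:hit}
i) If $\lambda<r/2$, then $E_K\to0$ in $\P^*$-probability whenever $n\to\infty$ and $n/K\to v\in[0,\bar v)$.

ii) If $\lambda\ge r/2$ and $a\ne0$, there are arbitrarily small $\eps>0$ such that, for $n=\lfloor\eps K_c\rfloor$, the variable $T_n-r^{-1}\log(n/W)$ does not converge in $\P^*$-probability to a constant.
\end{corol}

\begin{proof}
For i), apply Theorem \ref{thm:dyn} at the level $\lfloor v'K\rfloor$, with $v'\in(v,\bar v)$. It gives $\Phi(T_n)\to0$. Hence $Z(T_n)\to\infty$, $T_n\to\infty$ and $W(T_n)\to W$, and \eqref{ident} concludes.

For ii), suppose that a limit $c(\eps)$ exists for every small $\eps$. A diagonal argument gives a sequence $\eps_K\to0$, with $\eps_K\ge1/\log K$, such that $E_K-c(\eps_K)=\oP(\eps_K^\rho)$ for $n=\lfloor\eps_KK_c\rfloor$. Here $\delta\sim\eps_K^\rho\gg n^{-1/2}$. By Theorem \ref{thm:hit}, $E_K/\delta$ has a non-degenerate limit law, which is a contradiction.
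\end{proof}

\section{Examples: competition and epidemics}

We return to the two models studied in \cite[Section 5]{BEM}. In both statements below, $\eta$ is a small fixed number and $v\in(0,\bar v)$.

\subsection{Lotka--Volterra competition}

Let the birth rates be constants $b_R,b_M$, and let the death rates be $d_R+c_{11}x_R+c_{12}x_M$ and $d_M+c_{21}x_R+c_{22}x_M$, with $b_R>d_R$ and $c_{11},c_{21}>0$. Then $x_R^\star=(b_R-d_R)/c_{11}$ and $d_\star=d_M+c_{21}x_R^\star$, and we assume $r=b_M-d_\star>0$. We find $\lambda=-c_{11}x_R^\star$, $\sigma^2=2b_Rx_R^\star$, $a=-c_{21}$ and
$$\kappa=\frac1r\Big(\frac{c_{12}c_{21}x_R^\star}{r+c_{11}x_R^\star}-c_{22}\Big),\qquad\chi=|\kappa|\big(b_M+|d_\star-r|\big).$$

\begin{corol}
As $K\to\infty$, $p_K(n,\eta)\asymp1/(\eta\sqrt K)$ uniformly for $1/\eta\le n\le c\eta K$. For $n=\lfloor vK\rfloor$, under $\P^*$, the variable $\sqrt{K/\log K}\,E_K$ converges to the centered Gaussian law with variance
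$$\frac1{2r^3}\Big(\chi+\frac{2b_Rc_{21}^2}{c_{11}^2x_R^\star}\Big).$$
\end{corol}

\subsection{The SIR epidemic}

Residents are susceptible individuals and mutants are infected ones. We have $b_R=0$, $d_R(x)=\beta x_M$, $b_M(x)=\beta x_R$, $d_M=\gamma<\beta$, $\N^d_R=\N^b_M$ and $x_R^\star=1$. Then $\sigma=\lambda=0$, $r=\beta-\gamma$, $\kappa=-\beta^2/r^2$ and $\chi=2\beta^3/r^2$. The level $\bar v$ is the height of the epidemic peak.

\begin{corol}
As $K\to\infty$, $p_K(n,\eta)\asymp1/(\eta^2K)$ uniformly for $1/\eta\le n\le c\eta K$. For $n=\lfloor vK\rfloor$, under $\P^*$, the variable $\sqrt{K/\log K}\,E_K$ converges to the centered Gaussian law with variance $\beta^3/(\beta-\gamma)^5$.
\end{corol}

\section{Appendix}

\subsection{Doubling intervals of the branching process}

Recall that $\cL$ is the generator of $Z$ and that the intervals $I_k$ were defined in Section \ref{sec:branch}.

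\begin{lemma}\label{lem:Z}
i) For each integer $j\ge1$, there exist $l_j\ge2$ and $c>0$ such that $g_j(z)=(z+l_j)^{-j}$ satisfies $\cL g_j(z)\le-cg_j(z)$ for all $z\ge1$.

ii) For all integers $p\ge1$ and $j\in\mathbb Z$, $\ \|\int_{I_k}Z^jdt\|_p\le C_{p,j}\,2^{kj}$.

iii) $\sum_{i\ge0}\P(I_k\cap[i,i+1]\ne\emptyset)^{1/2}\le C$, uniformly in $k$.
\end{lemma}

\begin{proof}
By the mean value theorem,
$$\cL g_j(z)\le jz\big[-b_\star(z+l_j+1)^{-j-1}+d_\star(z+l_j-1)^{-j-1}\big].$$
For $l_j$ large, this is at most $-\frac r2jz(z+l_j)^{-j-1}$, which proves i).

It follows that $e^{ct}g_j(Z(t))\un_{\{Z(t)\ge1\}}$ is a supermartingale. Starting from $2^k$ individuals, we thus have $\E[Z(t)^{-j};Z(t)\ge1]\le Ce^{-ct}2^{-kj}$ for each $j\ge1$. The Markov property at $t_k$ and Minkowski's inequality give ii) for negative exponents. For $j\ge0$, use $Z^j\le2^{(k+1)(j+1)}Z^{-1}$ on $I_k$.

If $I_k$ meets $[i,i+1]$, then $\sup_{t\le i+1}Z(t)\ge2^k$ and $1\le Z(i)<2^{k+1}$. By Doob's inequality, the first event has probability at most $e^{r(i+1)}2^{-k}$. Given $Z(i)>0$, the variable $Z(i)$ is geometric with mean at least $e^{ri}$ \cite[Chapter III]{AN}. So the second event has probability at most $2^{k+1}e^{-ri}$. Summing the square roots of the smaller of these two bounds gives iii).
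\end{proof}

\subsection{Martingale inequalities and Gaussian limits}

We use two standard facts about locally square integrable martingales starting from $0$. The first is Burkholder's inequality \cite{LLP}: for $p\ge2$ and any stopping time $T$,
\begin{equation}\label{burk}
\E\sup_{t\le T}|M(t)|^p\le C_p\,\E\Big[\langle M\rangle_T^{p/2}+\sup_{t\le T}|\Delta M(t)|^p\Big].
\end{equation}
The second is the central limit theorem \cite[Chapter 5]{LS}. If the jumps of $M_K$ are bounded by constants tending to $0$, and if $\langle M_K\rangle_\infty$ converges in probability to a constant $\Sigma^2$, then $M_K(\infty)\Rightarrow\Sigma\xi$.

The last lemma is an instance of R\'enyi's mixing property \cite{Re}. It is the reason why cases (II) and (III) need no independence between the two types.

\begin{lemma}\label{lem:mix}
Let $\varphi_K$ be deterministic functions such that $\int_0^\infty\varphi_K^2\,ds\to q^2$ and $\sup|\varphi_K|=o(\sqrt K)$. Let $\Upsilon$ be a random vector which does not depend on $K$. Then
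$$\Big(\Upsilon,\ \sqrt K\int_0^\infty\varphi_K\,dM^0\Big)\Longrightarrow(\Upsilon,\ \sigma q\,\xi),$$
where $\xi$ is standard Gaussian and independent of $\Upsilon$.
\end{lemma}

\begin{proof}
Call $\mathcal I_K$ the second coordinate. For $y\in\R$,
$$\E e^{iy\mathcal I_K}=\exp\Big(K\sigma^2\int_0^\infty\big(\cos(y\varphi_K/\sqrt K)-1\big)ds\Big)\longrightarrow e^{-\sigma^2q^2y^2/2}.$$
Let $\mathcal G_j$ be generated by the restrictions of $\N_R^b$ and $\N_R^d$ to $[0,j]^2$. The contribution of this square to $\mathcal I_K$ is centered with variance $O(j/K)$, and the remainder is independent of $\mathcal G_j$. Hence $\E[\phi\,e^{iy\mathcal I_K}]\to\E[\phi]\,e^{-\sigma^2q^2y^2/2}$ for every bounded $\mathcal G_j$-measurable $\phi$. A general bounded $\phi$ can be replaced by $\E[\phi\,|\bigvee_j\mathcal G_j]$, which is the $L^1$ limit of $\E[\phi\,|\,\mathcal G_j]$. The convergence therefore holds for all bounded $\phi$.
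\end{proof}

\end{document}
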